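\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Rb}{\overline{R}}

\title[Standard modules over dual extension algebras]{A short computation of the $A_\infty$-algebra of extensions between standard modules over dual extension algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be the dual extension algebra of two directed algebras $B$ and $A$. Thuresson described the algebra $\Ext_\Lambda^\ast(\Delta,\Delta)$ of extensions between standard modules in terms of $A$ and $\Ext_B^\ast(\LL,\LL)$ and, under a hypothesis on $B$, did the same for its $A_\infty$-structure. We give a short proof of both results which needs no such hypothesis. It rests on two right ideals in the dg endomorphism algebra of a projective resolution of $\Delta$.
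\end{abstract}

\maketitle

\section{Introduction}

Quasi-hereditary algebras, as studied by Cline, Parshall and Scott \cite{CPS}, come with a distinguished family of standard modules. Write $\Delta$ for their direct sum. Koenig, K\"ulshammer and Ovsienko \cite{KKO} showed how to recover the category of modules with a standard filtration from $\Ext^\ast(\Delta,\Delta)$, equipped with the $A_\infty$-structure given by Kadeishvili's theorem \cite{Kad}. One would therefore like to know this structure, but it is usually hard to compute. For some parabolic Verma modules, see \cite{KS}.

The dual extension algebras of Xi \cite{Xi}, see also \cite{DX}, form a class for which there is a general answer. Let $B$ and $A$ be directed algebras and put $\Lambda=\mathcal{A}(B,A^{\op})$. Let $\LL$ be the sum of the simple $B$-modules and let $F=\Lambda\otimes_B-$. In \cite{Thu}, Thuresson proved statement (A) below, and proved (B) under a hypothesis on $B$. We prove both for all $B$ and $A$.

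\begin{enumerate}[label=(\Alph*)]
\item The graded algebras $\Ext_\Lambda^\ast(\Delta,\Delta)$ and $\mathcal{A}(\Ext_B^\ast(\LL,\LL),A)$ are isomorphic.
\item The choices in Merkulov's construction can be made so that the resulting multiplications $m_n^B$ on $\Ext_B^\ast(\LL,\LL)$ and $m_n^\Lambda$ on $\Ext_\Lambda^\ast(\Delta,\Delta)$ are related as follows. Let $n\geq2$, let $f_1,\dots,f_n\in\End_\Lambda(\Delta)$, and let $\varepsilon_1,\dots,\varepsilon_n\in\Ext_B^\ast(\LL,\LL)$ have positive degree. Write $f\varepsilon$ for $f\circ F(\varepsilon)$.
\begin{enumerate}[label=$(\roman*)$]
\item If $f_j$ is radical for some $j<n$, then $m_n^\Lambda(f_n\varepsilon_n,\dots,f_1\varepsilon_1)=0$.
\item We have
\[
m_n^\Lambda(f_n\varepsilon_n,\varepsilon_{n-1},\dots,\varepsilon_1)
=\sigma_n f_nF\big(p^B(\varepsilon_n\,h^B\lambda_{n-1}^B(\varepsilon_{n-1},\dots,\varepsilon_1))\big)
=f_nF\big(m_n^B(\varepsilon_n,\dots,\varepsilon_1)\big).
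\]
\end{enumerate}
\end{enumerate}
Here $p^B$, $h^B$ and $\lambda^B_{n-1}$ are the maps in Merkulov's construction. The sign $\sigma_n$ is $(-1)^{n+1}$ in the convention of \cite{Thu}; see Section~\ref{sec:background}.

The proof in \cite{Thu} writes maps between projective modules as matrices of paths and analyses their entries. For (B), it passes through ten auxiliary statements in \cite[Section~6.2]{Thu}. We replace this analysis by two observations on the dg endomorphism algebra of a minimal resolution of $\Delta$.

First, the endomorphisms killed by the augmentation form an acyclic right ideal. If Merkulov's homotopy is chosen with values in this ideal, then only one term of the recursion for $m_n$ survives, and $m_n$ is $\End_\Lambda(\Delta)$-linear in its leftmost argument. This choice is always possible, and it takes the place of the hypothesis on $B$. Second, the radical of $\Delta$ lifts to a submodule of the projective cover of $\Delta$. The endomorphisms with image in this submodule form a right ideal of cycles, annihilated on the left by everything of positive degree. This gives both the defining relation in (A) and the vanishing in (B).

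Several ingredients are due to others. Choosing the splittings compatibly with induction is an idea of K\"ulshammer and Miemietz \cite[Theorem~3.21]{KM}, also used in \cite{Thu}. Our space of representing cycles is Thuresson's, described without coordinates, and Lemma~\ref{lem:vanish} is a version of his final induction. A similar collapse of the transfer formula occurs in Tamaroff's work on the bar construction of a monomial algebra \cite{Tam}. Apart from basic homological algebra, the only result we rely on without proof is Merkulov's theorem.

Section~2 fixes notation, and Section~3 introduces the right ideal of cycles. Statement (A) is proved in Section~4. In Section~5 we prove (B) and extend it to arguments of degree zero. Section~6 contains an example.

\section{Notation and setup}

Let $K$ be a field. All quivers have vertex set $\{1,\dots,N\}$, and $S=Ke_1\oplus\dots\oplus Ke_N$ is the span of the trivial paths. Paths and maps are composed from right to left, and modules are finite-dimensional left modules. If $X=KQ/I$ with $I$ admissible, then $X=S\oplus J_X$, where $J_X$ is the radical. We call $X$ \emph{directed} if $i<j$ for every arrow $i\to j$.

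\begin{definition}\cite{Xi}
Let $X=KQ/I$ and $Y=KQ'/I'$. The \emph{dual extension algebra} $\mathcal{A}(X,Y)$ is given by the arrows of $Q$ and of $Q'$, subject to the relations in $I$ and $I'$ and to $\alpha\beta'=0$ for all arrows $\alpha$ of $Q$ and $\beta'$ of $Q'$.
\end{definition}

The paths with no subpath $\alpha\beta'$ form a basis of $KQ'\otimes_SKQ$, and in this quotient the ideals $I$ and $I'$ generate $I'\otimes_S KQ+KQ'\otimes_S I$. Hence
\begin{equation}\label{eq:dual}
\mathcal{A}(X,Y)=Y\otimes_SX,\qquad J_XJ_Y=0.
\end{equation}
The product is determined by this relation, the rule $yx=y\otimes x$, and the products of the subalgebras $X$ and $Y$.

From now on $B$ and $A$ are directed, $C=A^{\op}$, and $\Lambda=\mathcal{A}(B,C)=C\otimes_SB$. Put $\LL=B/J_B$ and $F=\Lambda\otimes_B-$. On underlying spaces $FM=C\otimes_SM=M\oplus(J_C\otimes_SM)$, so $F$ is exact and faithful. It preserves projectives, since $FB=\Lambda$. Put
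\[
\Delta=F\LL=\Lambda/\Lambda J_B.
\]
By \eqref{eq:dual}, this is the module $C$, on which $C$ acts by left multiplication and $J_B$ acts as zero. Thus $\End_\Lambda(\Delta)=C^{\op}=A$, and the endomorphisms in $J_A$ have image in $J_C\subset\Delta$.

The kernel $\Lambda J_Be_i$ of $\Lambda e_i\to Ce_i$ is generated by the spaces $e_jBe_i$ with $j>i$, while $e_jCe_i=0$ for $j>i$. So $Ce_i$ is the largest quotient of $\Lambda e_i$ with no composition factor of index greater than $i$. In other words, $\Delta$ is the sum of the standard modules of $\Lambda$.

\section{Extensions between standard modules}

Let $\eta\colon P\to M$ be a projective resolution of a module over some algebra, placed in degrees $\leq0$. Let $D=\End(P)$ be the dg algebra of graded endomorphisms of $P$, with $\partial x=dx-(-1)^{|x|}xd$. The map
\[
\pi\colon D\to\Hom(P,M),\qquad \pi(x)=\eta\circ x,
\]
is a surjective quasi-isomorphism, because $\eta$ is one and $P$ is a bounded above complex of projectives. We shall only meet the case where
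\begin{equation}\label{eq:zero}
\text{the complex }E=\Hom(P,M)\text{ has zero differential.}
\end{equation}
Then $E=\Ext^\ast(M,M)$. The Yoneda product of $u,v\in E$ is $u\circ y$, where $y\in D$ is any cycle with $\pi(y)=v$. For $u\in E^0=\End(M)$, it is simply $v$ followed by $u$.

Now let $P\to\LL$ be the sum of the minimal projective resolutions of the simple $B$-modules, so that $P^0=B$ and $dP\subset J_BP$. Then $FP\to\Delta$ is a projective resolution with $FP^0=\Lambda$, and it is again minimal. For a $\Lambda$-module $M$ with $J_BM=0$, adjunction gives
\begin{equation}\label{eq:adj}
\Hom_\Lambda(FP,M)=\Hom_B(P,M),\quad\text{with zero differential.}
\end{equation}
Hence \eqref{eq:zero} holds for both resolutions. We write
\[
D_B=\End_B(P),\quad E_B=\Hom_B(P,\LL),\qquad D_\Lambda=\End_\Lambda(FP),\quad E_\Lambda=\Hom_\Lambda(FP,\Delta).
\]
The functor $F$ gives an injective homomorphism of dg algebras $D_B\to D_\Lambda$ and an injective map $E_B\to E_\Lambda$. They satisfy $\pi F=F\pi$, so the latter is also an algebra homomorphism.

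Since $J_BJ_C=0$, the subspace $J_C$ of $\Lambda=FP^0$ is a left ideal annihilated by $J_B$. The augmentation maps it isomorphically onto the submodule $J_C$ of $\Delta$. We define graded subspaces
\[
R=\{y\in D_\Lambda\mid \im y\subset J_C\subset FP^0\},\qquad
\Rb=\{v\in E_\Lambda\mid \im v\subset J_C\subset\Delta\}.
\]
Both are copies of $\Hom_\Lambda(FP,J_C)$, and $\pi$ maps $R$ isomorphically onto $\Rb$. Note that $J_AE_\Lambda\subset\Rb$.

\begin{lemma}\label{lem:R}
The following hold.
\begin{enumerate}[label=$(\roman*)$]
\item $R$ is a right ideal of $D_\Lambda$ and consists of cycles.
\item If $x$ is an element of positive degree in $D_\Lambda$ or in $E_\Lambda$, then $x\circ R=0$.
\item $E_\Lambda=F(E_B)\oplus\Rb$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map of positive degree from $FP$ to $FP$ or to $\Delta$ vanishes on $FP^0$, because its target is zero in positive degrees. This proves $(ii)$, and shows that $dy=0$ for $y\in R$. We also have $yd=0$, by \eqref{eq:adj} with $M=J_C$. Precomposition does not enlarge images, so $R$ is a right ideal. For $(iii)$, apply $\Hom_B(P,-)$ to the decomposition of $B$-modules $\Delta=\LL\oplus J_C$, and use \eqref{eq:adj}.
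\end{proof}

\section{The $\Ext$-algebra}

Since $B$ is directed, it has finite global dimension. So $E_B$ is finite-dimensional, with $E_B^0=S$ and radical $E_B^{>0}$. We grade $\mathcal{A}(E_B,A)=A\otimes_SE_B$ by placing $A$ in degree zero.

\begin{theorem}\label{thm:A}
The map
\[
\Phi\colon\mathcal{A}(E_B,A)\to E_\Lambda,\qquad a\otimes\varepsilon\mapsto a\circ F(\varepsilon),
\]
is an isomorphism of graded algebras.
\end{theorem}

\begin{proof}
For a $B$-module $M$, consider the composition map
\[
\Hom_B(\LL,M)\otimes_S\Hom_B(P,\LL)\to\Hom_B(P,M).
\]
It is bijective for $M=\LL$, and hence, by additivity, for every semisimple $M$. The $B$-module $\Delta$ is semisimple, and $\Hom_B(\LL,\Delta)=\End_\Lambda(\Delta)=A$. For $M=\Delta$ the map above is $\Phi$, which is therefore bijective.

The map $\Phi$ restricts to algebra homomorphisms on $A$ and on $E_B$, and $\Phi(a\otimes\varepsilon)$ is the Yoneda product of $a$ and $F(\varepsilon)$. By \eqref{eq:dual}, it remains to check that the product $F(\varepsilon)a$ is zero when $|\varepsilon|>0$ and $a\in J_A$. Such an $a$ lies in $\Rb$, so it is represented by a cycle $y\in R$. Then $F(\varepsilon)a=F(\varepsilon)\circ y=0$ by Lemma~\ref{lem:R}$(ii)$.
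\end{proof}

\section{The $A_\infty$-structure}

\subsection{Background and adapted splittings}\label{sec:background}

Let $D$, $E$ and $\pi$ be as at the start of Section~3, and assume \eqref{eq:zero}. A \emph{splitting} of $D$ is a decomposition of graded vector spaces
\[
D=H\oplus\im\partial\oplus L,\qquad\text{where } H\oplus\im\partial=\ker\partial.
\]
Let $i\colon E\to H$ be the inverse of $\pi|_H$. Let $p\colon D\to E$ equal $\pi$ on $H$ and zero on $\im\partial\oplus L$. Let $h\colon D\to D$ be zero on $H\oplus L$ and inverse to $\partial\colon L\to\im\partial$ on $\im\partial$. Put $\mu_1=-i$. For $n\geq2$ and homogeneous $x_1,\dots,x_n\in E$, put
\begin{equation}\label{eq:rec}
\lambda_n(x_n,\dots,x_1)=\sum_{\substack{r+s=n\\ r,s\geq1}}\pm\,\mu_r(x_n,\dots,x_{s+1})\,\mu_s(x_s,\dots,x_1),
\qquad \mu_n=h\lambda_n,\qquad m_n=p\lambda_n.
\end{equation}
The map $\mu_n$ has degree $1-n$. It is customary to write $h\lambda_1$ for $\mu_1$.

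Take the sign in \eqref{eq:rec} to be $(-1)^{r+1}$ times the Koszul sign $(-1)^{(s-1)(|x_n|+\dots+|x_{s+1}|)}$. Merkulov's theorem \cite{Mer}, in the form of \cite[Theorem~2.2 and Proposition~2.3]{LPWZ}, then says that $(E,m_2,m_3,\dots)$ is an $A_\infty$-algebra quasi-isomorphic to $D$. Its product $m_2$ is the Yoneda product.

Our arguments use only that the sign depends on nothing but $r$, $s$ and the degrees of the $x_j$. Write the term with $r=1$ in \eqref{eq:rec} as
\[
\sigma_n\, i(x_n)\,\mu_{n-1}(x_{n-1},\dots,x_1).
\]
With the signs just given, $\sigma_n=-(-1)^{n|x_n|}$. In \cite{Thu} the recursion is evaluated with the sign $(-1)^{s+1}$, which gives $\sigma_n=(-1)^{n+1}$. The formulae below hold for either rule.

\begin{definition}
A splitting is \emph{adapted} if $\pi(L)=0$.
\end{definition}

\begin{lemma}\label{lem:adapted}
Assume \eqref{eq:zero}.
\begin{enumerate}[label=$(\roman*)$]
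\item Let $H$ be a graded space of cycles which $\pi$ maps isomorphically onto $E$. Let $L_0\subset\ker\pi$ be a graded subspace containing no non-zero cycle. Then there is an adapted splitting with this $H$ and with $L\supset L_0$. In particular, adapted splittings exist.
\item For an adapted splitting, $p=\pi$ and, for all $n\geq 2$,
\[
m_n(x_n,\dots,x_1)=\sigma_n\,x_n\circ\mu_{n-1}(x_{n-1},\dots,x_1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Since $\pi$ is a quasi-isomorphism to a complex with zero differential, it maps $\ker\partial$ onto $E$ with kernel $\im\partial$. So spaces $H$ as in the statement exist, and each satisfies $D=H\oplus\ker\pi$ and $\ker\partial=H\oplus\im\partial$. Take for $L$ any graded complement of $\im\partial$ in $\ker\pi$ which contains $L_0$.

$(ii)$ The maps $p$ and $\pi$ agree on $H$, and both vanish on $\im\partial\oplus L$. Since $\pi(xy)=\pi(x)\circ y$, the kernel of $\pi$ is a right ideal. For $r\geq2$ the map $\mu_r$ takes values in $L\subset\ker\pi$. Hence $\pi$ kills every term of \eqref{eq:rec} except the one with $r=1$.
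\end{proof}

\subsection{The dual extension algebra}

Fix an arbitrary adapted splitting $D_B=H_B\oplus\im\partial\oplus L_B$. Superscripts $B$ and $\Lambda$ indicate the dg algebra to which a map belongs.

\begin{lemma}\label{lem:extend}
There is an adapted splitting of $D_\Lambda$ with $H_\Lambda=F(H_B)\oplus R$ and $L_\Lambda\supset F(L_B)$. For any such splitting and all $n\geq1$, we have $\mu_n^\Lambda\circ F^{\otimes n}=F\circ\mu_n^B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:R}, the space $F(H_B)\oplus R$ consists of cycles, and $\pi$ maps it isomorphically onto $F(E_B)\oplus\Rb=E_\Lambda$. The space $F(L_B)$ lies in $\ker\pi$, and it contains no non-zero cycle because $F$ is an injective chain map. So Lemma~\ref{lem:adapted}$(i)$ provides the splitting.

The map $F$ commutes with $\partial$ and $\pi$, and it sends each of the three summands of $D_B$ into the corresponding summand of $D_\Lambda$. Hence $i^\Lambda F=Fi^B$ and $h^\Lambda F=Fh^B$. As $F$ is multiplicative, the last claim follows from \eqref{eq:rec} by induction.
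\end{proof}

We fix such a splitting of $D_\Lambda$.

\begin{lemma}\label{lem:vanish}
Let $x_1,\dots,x_n\in E_\Lambda$ be homogeneous. Suppose that at least one of them lies in $\Rb$, and that those outside $\Rb$ have positive degree. Then $\mu_n^\Lambda(x_n,\dots,x_1)$ lies in $R$, and it is zero if $n\geq2$.
\end{lemma}

\begin{proof}
For $n=1$, we have $i^\Lambda(\Rb)=R$ because $R\subset H_\Lambda$. Let $n\geq2$ and consider a term of \eqref{eq:rec}. If an argument of the left factor lies in $\Rb$, then this factor lies in $R$ by induction. So does the term, since $R$ is a right ideal. Otherwise the left factor has degree at least $r+(1-r)=1$, and the right factor lies in $R$ by induction. The term is then zero by Lemma~\ref{lem:R}$(ii)$. Thus $\lambda_n^\Lambda(x_n,\dots,x_1)\in R\subset H_\Lambda$, and $h^\Lambda$ vanishes on $H_\Lambda$.
\end{proof}

We now prove (B). For $f\in\End_\Lambda(\Delta)=A$ and $\varepsilon\in E_B$ we write $f\varepsilon=f\circ F(\varepsilon)$, and we omit $f$ if it is the identity.

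\begin{theorem}\label{thm:B}
Let $n\geq2$, let $f_1,\dots,f_n\in A$, and let $\varepsilon_1,\dots,\varepsilon_n\in E_B$ be homogeneous.
\begin{enumerate}[label=$(\roman*)$]
\item If $\varepsilon_1,\dots,\varepsilon_n$ have positive degree and $f_j\in J_A$ for some $j<n$, then
\[
m_n^\Lambda(f_n\varepsilon_n,\dots,f_1\varepsilon_1)=0.
\]
\item In all degrees,
\begin{align*}
m_n^\Lambda(f_n\varepsilon_n,\varepsilon_{n-1},\dots,\varepsilon_1)
&=\sigma_n\,f_nF\Big(p^B\big(i^B(\varepsilon_n)\,h^B\lambda_{n-1}^B(\varepsilon_{n-1},\dots,\varepsilon_1)\big)\Big)\\
&=f_nF\big(m_n^B(\varepsilon_n,\dots,\varepsilon_1)\big).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Put $x_k=f_k\varepsilon_k$. By Lemma~\ref{lem:adapted}$(ii)$,
\begin{equation}\label{eq:one}
m_n^\Lambda(x_n,\dots,x_1)=\sigma_n\,x_n\circ\mu_{n-1}^\Lambda(x_{n-1},\dots,x_1).
\end{equation}
In case $(i)$ we have $x_j\in\Rb$, so the last factor lies in $R$ by Lemma~\ref{lem:vanish}. As $x_n$ has positive degree, the composite is zero by Lemma~\ref{lem:R}$(ii)$.

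In case $(ii)$, Lemma~\ref{lem:extend} turns the right-hand side of \eqref{eq:one} into
\[
\sigma_n\,f_nF\big(\varepsilon_n\circ\mu_{n-1}^B(\varepsilon_{n-1},\dots,\varepsilon_1)\big).
\]
This equals the first expression in $(ii)$ because $p^B=\pi$. It equals the second by Lemma~\ref{lem:adapted}$(ii)$, applied to $D_B$.
\end{proof}

\begin{remark}
The hypothesis in \cite[Section~6.2]{Thu} is that all components of the maps in $L_B$ are radical. Adaptedness asks this only of the components with target $P^0$. So Theorem~\ref{thm:B} applies to every splitting allowed there.

Taken literally, that hypothesis forces $B$ to be semisimple. Indeed, boundaries have radical components, so all elements of $\ker\pi=\im\partial\oplus L_B$ would have them too, whereas $\ker\pi$ contains the projection of $P$ onto $P^{-1}$. The natural reading is that the hypothesis concerns the components with target $P^0$, which are the ones examined in the example of \cite[Section~7]{Thu}. It is then exactly adaptedness, which can be achieved for every $B$ by Lemma~\ref{lem:adapted}$(i)$.
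\end{remark}

To treat all arguments of degree zero as well, we make the splittings respect idempotents. The projections of $P$ onto the resolutions of the simple modules span a copy of $S$ in $D_B$, and hence in $D_\Lambda$. The spaces $\ker\partial$, $\im\partial$, $\ker\pi$ and $R$ are $S$-subbimodules. Since $S$-bimodules are semisimple, we may choose $H_B$, $L_B$ and $L_\Lambda$ to be subbimodules, with $H_B^0=S$. Let $\bar a\in S$ denote the residue of $a\in A$ modulo $J_A$.

\begin{corollary}\label{cor:all}
Make these choices and identify $E_\Lambda$ with $A\otimes_SE_B$. Then $m_2^\Lambda$ is the product of $\mathcal{A}(E_B,A)$. For $n\geq3$ and all $a_j\in A$ and $\varepsilon_j\in E_B$, we have
\[
m_n^\Lambda(a_n\otimes\varepsilon_n,\dots,a_1\otimes\varepsilon_1)
=a_n\otimes m_n^B(\varepsilon_n,\bar a_{n-1}\varepsilon_{n-1},\dots,\bar a_1\varepsilon_1).
\]
\end{corollary}

\begin{proof}
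The first claim is Theorem~\ref{thm:A}. Next, for $k\geq2$, the map $\mu_k^\Lambda$ vanishes if one of its arguments lies in $S$; compare \cite[Lemma~2.4]{LPWZ}. Indeed, by induction, a term of \eqref{eq:rec} can be non-zero only if that argument stands alone in its factor. The term then lies in $S(H_\Lambda\oplus L_\Lambda)$ or in $(H_\Lambda\oplus L_\Lambda)S$, so $h^\Lambda$ kills it.

Put $x_j=a_j\otimes\varepsilon_j$. By multilinearity, we may assume that the $\varepsilon_j$ are homogeneous and that each $a_j$ with $j<n$ is either $1$ or an element of $J_A$. If all of these equal $1$, apply Theorem~\ref{thm:B}$(ii)$. Otherwise the right-hand side is zero. So is $\mu_{n-1}^\Lambda(x_{n-1},\dots,x_1)$, by the previous paragraph if one of its arguments lies in $S$, and by Lemma~\ref{lem:vanish} if none does. Now use \eqref{eq:one}.
\end{proof}

\section{An example}

Let $N\geq4$. Let $B$ be given by the arrows $1\to2\to3\to4$, modulo the path of length three, with any further vertices isolated. Let $A$ be any directed algebra, and choose splittings as for Corollary~\ref{cor:all}. With $P(j)=Be_j$, the minimal resolutions of the non-projective simple modules $L(1)$, $L(2)$ and $L(3)$ are
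\[
P_1=\big(P(4)\to P(2)\to P(1)\big),\qquad P_2=\big(P(3)\to P(2)\big),\qquad P_3=\big(P(4)\to P(3)\big).
\]
Thus $E_B^{>0}$ has a basis consisting of the natural projections $\varepsilon_j\in\Ext_B^1(L(j),L(j+1))$, for $j=1,2,3$, and $\delta\in\Ext_B^2(L(1),L(4))$.

Up to sign, the product $i^B(\varepsilon_2)\,i^B(\varepsilon_1)\colon P_1\to P_3$ is the inclusion $P(4)\to P(3)$. It is the boundary of the identity of $P(4)$, which spans the maps $P_1\to P_3$ of degree one. So $\mu_2^B(\varepsilon_2,\varepsilon_1)=\pm\operatorname{id}_{P(4)}$. This element of $L_B$ is not radical, but it is killed by $\pi$. Lemma~\ref{lem:adapted}$(ii)$ gives $m_3^B(\varepsilon_3,\varepsilon_2,\varepsilon_1)=\pm\delta$, and Theorem~\ref{thm:B} gives
\[
m_3^\Lambda(a\varepsilon_3,\varepsilon_2,\varepsilon_1)=\pm\,a\delta\qquad\text{for all }a\in Ae_4.
\]
By Theorem~\ref{thm:A}, this product is non-zero whenever $a\neq0$.

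\end{document}
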